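\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Nowhere-differentiability by the maximum principle]
{Nowhere-differentiability of gap series by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nowhere-differentiability, Weierstrass function, gap series,
Laplace transform, maximum principle}

\begin{document}

\begin{abstract}
A short proof is given of Johnsen's gap criterion for
nowhere-differentiability, which contains Hardy's theorem on the Weierstrass
function. The amplitudes of the series are the residues of its Laplace
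transform, and one application of the maximum principle bounds them, with
explicit constants. No test kernel, Fourier inversion or Lebesgue theory is
needed. The same estimate also gives results on one-sided derivatives.
\end{abstract}
\maketitle

\section{Introduction}
The best known continuous functions without derivatives go back to a lecture
given by K.~Weierstrass in 1872. His argument required an odd integer $b$ and
a large ratio $b/a$ in the cosine series below. The full range of parameters
was reached by G.~H.~Hardy \cite{Har16}:

\begin{thm}[Hardy 1916]\label{hardy-thm}
If $b\ge a>1$, then neither of the bounded continuous functions
\begin{equation}
  W(t)=\sum_{j=0}^\infty a^{-j}\cos(b^jt),\qquad
  S(t)=\sum_{j=0}^\infty a^{-j}\sin(b^jt)
\end{equation}
is differentiable at any point of $\mathbb R$.
\end{thm}

J.~Johnsen \cite[Thm.~3.1]{Joh10} showed that only the gaps between the
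frequencies matter here. The frequencies need not be integers, nor grow
exponentially. In his result, $f$ is called Lipschitz continuous at $t_0$ if
$f(t_0+t)-f(t_0)=O(|t|)$ for $t\to0$.

\begin{thm}[Johnsen 2010]\label{gap-thm}
Let $f(t)=\sum_{j=0}^\infty a_je^{ib_jt}$, where $a_j\in\mathbb C$,
$\sum|a_j|<\infty$ and $0<b_0<b_1<\cdots\to\infty$. With $b_{-1}=0$, put
\begin{equation}
  \Delta b_j=\min(b_j-b_{j-1},\,b_{j+1}-b_j).
\end{equation}
Then each of $f$, $\Re f$, $\Im f$ is bounded and continuous on $\mathbb R$,
and is
\begin{enumerate}
\item[(i)] nowhere differentiable, if $a_j\Delta b_j\not\to0$;
\item[(ii)] nowhere Lipschitz continuous, if $\sup_j|a_j|\Delta b_j=\infty$.
\end{enumerate}
\end{thm}

The established short proofs of such results integrate $f$ against a kernel
that is concentrated near $t_0$ and annihilates every frequency but one.
Their work lies in producing the kernel and verifying its properties; see
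Section~\ref{final-sect}. The purpose of this note is to prove
Theorem~\ref{gap-thm} without that step.

The idea can be seen in the model case
$f(t)=\sum 2^{-j\theta}e^{i2^jt}$, $0<\theta<1$. Suppose that
$|f(t_0+t)-f(t_0)|\le L|t|$ for all $t$. The Laplace transform of this
increment is, over either half-line,
\begin{equation}
  G(z)=\sum_{j=0}^\infty\frac{2^{-j\theta}e^{i2^jt_0}}{z-i2^j}
       -\frac{f(t_0)}{z},
  \qquad\text{so}\qquad |G(z)|\le\frac{L}{(\Re z)^2}.
\end{equation}
The bound blows up at the imaginary axis, where the poles are. This is
compensated by a factor known from D.~J.~Newman's proof of the prime number
theorem \cite{New80}:
\begin{equation}\label{factor-eq}
  \Big|1+\frac{w^2}{r^2}\Big|=\frac{|w(\bar w+w)|}{r^2}=\frac{2|\Re w|}{r}
  \qquad\text{for } |w|=r.
\end{equation}
Indeed, for $r=2^{k-2}$ the function $(1+w^2/r^2)^2\,w\,G(i2^k+w)$ is
holomorphic for $|w|\le r$, and its modulus is at most $4L/r$ on the boundary.
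At $w=0$ this gives $2^{-k\theta}\le16L\,2^{-k}$, which is false for large $k$.

Replacing the square of the factor by its cube, one obtains all of
Theorem~\ref{gap-thm}. The complete proof is in Section~\ref{proof-sect}.
Section~\ref{side-sect} adds a by-product on one-sided derivatives, and
Section~\ref{final-sect} compares the method with earlier ones.

\section{Proof by the maximum principle}\label{proof-sect}
To treat $f$, $\Re f$ and $\Im f$ together, frequencies of both signs are
admitted. So let
\begin{equation}\label{u-eq}
  u(t)=\sum_j c_je^{i\lambda_jt},\qquad
  \lambda_j\in\mathbb R,\quad \sum_j|c_j|<\infty,
\end{equation}
and let the gap $\Delta_k$ be the distance from $\lambda_k$ to the set
$\{0\}\cup\{\lambda_j\mid j\ne k\}$.

\begin{prop}\label{main-prop}
Suppose that for some $u_0,u_1\in\mathbb C$ and $A,B\ge0$ the function
$g(t)=u(t)-u_0-u_1t$ satisfies $|g(t)|\le A|t|+Bt^2$ on $\mathbb R$. Then
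\begin{equation}\label{main-eq}
  |c_k|\Delta_k\le 8A+\frac{16B}{\Delta_k}
  \qquad\text{whenever }\Delta_k>0.
\end{equation}
\end{prop}

\begin{proof}
For $x=\Re z\ne0$, with $\pm$ denoting the sign of $x$, one has
\begin{equation}\label{G-eq}
  G(z):=\sum_j\frac{c_j}{z-i\lambda_j}-\frac{u_0}{z}-\frac{u_1}{z^2}
  =\int_0^{\pm\infty}g(t)e^{-zt}\,dt.
\end{equation}
Termwise integration is allowed, because \eqref{u-eq} converges uniformly and
$|e^{-zt}|$ is integrable over the half-line in question. Hence
$|G(z)|\le A|x|^{-2}+2B|x|^{-3}$.

For $0<r<\Delta_k$, set
\begin{equation}\label{H-eq}
  H(w)=\Big(1+\frac{w^2}{r^2}\Big)^3\,w\,G(i\lambda_k+w).
\end{equation}
The points $0$ and $i\lambda_j$, $j\neq k$, have distance at least $\Delta_k$
from $i\lambda_k$. So the series in \eqref{G-eq} shows that $H$ is holomorphic
for $|w|<\Delta_k$, with $H(0)=c_k$. On the circle $|w|=r$ one has
$H(\pm ir)=0$, while for $x=\Re w\neq0$ identity \eqref{factor-eq} gives
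\begin{equation}\label{circle-eq}
  |H(w)|\le\frac{8|x|^3}{r^3}\cdot r\cdot
  \Big(\frac{A}{|x|^2}+\frac{2B}{|x|^3}\Big)
  \le\frac{8A}{r}+\frac{16B}{r^2}.
\end{equation}
By the maximum principle $|c_k|$ has the same bound. Now let $r\to\Delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap-thm}]
Boundedness and continuity follow from $\sum|a_j|<\infty$. Given $t_0$, let
$u(t)$ be the value at $t_0+t$ of one of the functions $f$,
$2\Re f=f+\bar f$, $2i\Im f=f-\bar f$. Then $u$ has the form \eqref{u-eq} with
frequencies $\pm b_j$. At the frequency $b_k$ the coefficient has modulus
$|a_k|$ and the gap is $\Delta b_k$.

(i) Choose $\varepsilon>0$ so that $|a_k|\Delta b_k\ge9\varepsilon$ for
infinitely many $k$. Along these $\Delta b_k\to\infty$, since $a_k\to0$.
Suppose that $u'(0)$ exists. Then $|u(t)-u(0)-u'(0)t|$ is at most
$\varepsilon|t|$ on some interval around $0$. Outside the interval it is at
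most $Bt^2$ for some $B$, as $u$ is bounded. So \eqref{main-eq} gives
$9\varepsilon\le8\varepsilon+16B/\Delta b_k$ for these $k$, a contradiction in
the limit.

(ii) If $|u(t)-u(0)|\le A|t|$ near $0$, then this holds on $\mathbb R$ with a
larger $A$, as $u$ is bounded. So \eqref{main-eq} with $B=0$ gives
$\sup_k|a_k|\Delta b_k\le8A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardy-thm}]
For $a_j=a^{-j}$ and $b_j=b^j$ one has $W=\Re f$ and $S=\Im f$, while
$a_j\Delta b_j=(1-1/b)(b/a)^j\ge1-1/b$ for $j\ge1$.
\end{proof}

\begin{rem}\label{elem-rem}
Even the maximum principle can be dispensed with. Expanding the fractions in
\eqref{G-eq} by the geometric series, one finds
$H(w)=c_k+\sum_{n\ge1}h_nw^n$ with $\sum|h_n|r^n<\infty$. Therefore
$c_k=\frac1{2\pi}\int_0^{2\pi}H(re^{i\varphi})\,d\varphi$, and
\eqref{circle-eq} applies to the integrand.
\end{rem}

\begin{rem}\label{hoelder-rem}
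If $|u(t)-u(0)|\le C|t|^\alpha$ on $\mathbb R$ with $0<\alpha<1$, take
$u_0=u(0)$ and $u_1=0$. Then $|G(z)|\le C|x|^{-1-\alpha}$, as
$\Gamma(1+\alpha)\le1$, so the bound in \eqref{circle-eq} becomes
$8Cr^{-\alpha}$. Thus $|c_k|\Delta_k^\alpha\le8C$, which contains the necessary
condition for H\"older continuity at a point given in \cite[Rem.~3.2]{Joh10}.
\end{rem}

\begin{exmp}
If $\liminf b_{j+1}/b_j>1$, then $\liminf\Delta b_j/b_j>0$, so $\Delta b_j$ may
be replaced by $b_j$ in (i) and (ii). This is \cite[Thm.~2.1]{Joh10}. Among the
cases of slow growth in that paper are
\begin{equation}
  \sum_{j=1}^\infty\frac{\exp(itj^{p+1})}{j^p},\qquad
  \sum_{j=2}^\infty\frac{\exp(itj^2\log^pj)}{j\log^pj},\qquad p>1.
\end{equation}
They fall under (i), since $a_j\Delta b_j$ tends to $p+1$ and to $2$,
respectively.
\end{exmp}

\section{One-sided derivatives}\label{side-sect}
Formula \eqref{G-eq} keeps the two sides of the point apart. Let $M_\pm$ be the
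maximum of $|H|$ on the half-circle $|w|=r$, $\pm\Re w\ge0$. Then the estimate
of $M_+$ only uses $g(t)$ for $t\ge0$, and that of $M_-$ only uses $t\le0$. The
maximum principle, applied to $H(w)H(-w)$, gives
\begin{equation}\label{product-eq}
  |c_k|^2\le M_+M_-.
\end{equation}
This sharpens part (i) of Theorem~\ref{gap-thm}:

\begin{cor}\label{side-cor}
If $a_j\Delta b_j\not\to0$, then none of $f$, $\Re f$, $\Im f$ has a finite
one-sided derivative at a point where it is Lipschitz continuous. In
particular, none has finite derivatives from both sides at any point.
\end{cor}

\begin{proof}
Take $u$ as in the proof of Theorem~\ref{gap-thm}. Suppose that $u$ is
Lipschitz continuous at $0$ with, say, a finite right derivative $u_1$ there.
Then $g(t)=u(t)-u(0)-u_1t$ satisfies $|g(t)|\le A|t|$ on $\mathbb R$ for a
fixed $A$. For each $\varepsilon>0$ there is also a $B$ such that
$|g(t)|\le\varepsilon t+Bt^2$ for $t\ge0$. Using \eqref{circle-eq} on each
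half-circle and letting $r\to\Delta b_k$ in \eqref{product-eq}, one gets
\begin{equation}
  (|a_k|\Delta b_k)^2\le 8A\Big(8\varepsilon+\frac{16B}{\Delta b_k}\Big).
\end{equation}
Along a subsequence $|a_k|\Delta b_k\ge c>0$ and $\Delta b_k\to\infty$. Hence
$c^2\le64A\varepsilon$ for every $\varepsilon>0$, which is impossible.
\end{proof}

\begin{exmp}
For $b\ge a>1$, neither $W$ nor $S$ has a finite one-sided derivative anywhere.
(See \cite{JaPf15} for other approaches to one-sided derivatives of such
functions.) Indeed, let $u(t)$ be $2W(t_0+t)$ or $2S(t_0+t)$, and suppose that,
say, the right derivative at $0$ is finite. Then $|u(t)-u(0)|\le At$ for
$t\ge0$. The two sums below are estimated by splitting them at $b^j|t|=1$.

If $b=a$, then
\[
  |u(t)+u(-t)-2u(0)|\le2\sum_j b^{-j}\min(b^{2j}t^2,4)\le C|t|.
\]
So $u$ is Lipschitz continuous at $0$, against Corollary~\ref{side-cor}.

If $b>a$, write $a=b^\alpha$ with $0<\alpha<1$. Then
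\[
  |u(t)-u(0)|\le2\sum_j b^{-j\alpha}\min(b^j|t|,2)\le C|t|^\alpha.
\]
For $g=u-u(0)$ one has $M_+\le8A/r$, and $M_-\le8Cr^{-\alpha}$ as in
Remark~\ref{hoelder-rem}. By \eqref{product-eq} this gives
$b^{-2\alpha k}=O(b^{-(1+\alpha)k})$, which is false since $\alpha<1$.
\end{exmp}

\section{Final remarks}\label{final-sect}
The history of the subject is presented in the monograph of M.~Jarnicki and
P.~Pflug \cite{JaPf15}. Complex variables already occur in Hardy's paper
\cite{Har16}, but there the series is extended in $t$. Above it is the
frequency that is made complex.

For integer frequencies, short proofs go back to G.~Freud \cite{Fre62} and
J.-P.~Kahane \cite{Kah64}; see also \cite{IIK65} and \cite[Ch.~V]{Kat04}. They
rest on orthogonality and on estimates of kernels of Fej\'er or Jackson type,
and they use periodicity. Recently R.~R.~S.~Cantuba \cite{Can26} isolated
integer frequencies by interpolating measures on small arcs, obtained from the
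theory of Sidon sets and the Hahn--Banach theorem. The elementary treatment of
$W$ in \cite{BaDu92} requires $b>a$.

The closest work is \cite{Joh10}, to which Theorem~\ref{gap-thm} and the use of
the scale $\Delta b_k$ for general real frequencies are due. There one chooses
a smooth cut-off in the frequency variable, and uses Fourier inversion and the
rapid decay of the inverse transform to get a kernel. The kernel is modulated
and dilated, its convolution with $f$ is computed, two of its moments are shown
to vanish, and Lebesgue's convergence theorem concludes. In
Section~\ref{proof-sect} these steps are replaced by the elementary integral
\eqref{G-eq} and the inequality \eqref{circle-eq}. The other frequencies and
the tangent line drop out for one and the same reason, namely that their poles
lie outside the disc. A kernel could be recovered by inserting \eqref{G-eq}
into the mean value in Remark~\ref{elem-rem}, but none of its properties has to
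be known.

The tools themselves are classical. The function $G$ is the Carleman transform
of $g$. The factor \eqref{factor-eq} is borrowed from \cite{New80}, and
combining it with the maximum principle is a standard way to control Carleman
transforms across the imaginary axis; see \cite[Ch.~4]{ABHN11}. Absorbing the
non-local part of an error into a term $Bt^2$ is familiar from Korovkin's
approximation theorem. What appears to be new is the observation that these
devices yield Proposition~\ref{main-prop}, and with it the theorems of Hardy
and Johnsen.

\end{document}
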